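\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sd}{\mathbb S^d}
\newcommand{\isd}[1]{\int_{\Sd}{#1}\,d\mu}
\newcommand{\nrm}[2]{\|#1\|_{#2}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\step}[1]{\par\smallskip\noindent$\bullet$ \emph{#1.}}

\begin{document}

\title[Stability on the sphere by a pointwise comparison]{Stability of logarithmic Sobolev and interpolation inequalities on the sphere: a proof by pointwise comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the constructive stability theorem of Brigati, Dolbeault and Simonov for the logarithmic Sobolev and subcritical Gagliardo--Nirenberg inequalities on the sphere. Stability at an exponent $p$ follows from the inequality without remainder at a larger exponent, by integrating an elementary inequality in one real variable. All subcritical exponents are treated together. The stability constant has a closed form, which is optimal up to a universal factor in dimensions $d\ge3$.
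\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}\label{Sec:Intro}

A sharp functional inequality is called stable when its deficit controls a distance to the optimal functions. For the subcritical interpolation inequalities on the sphere, the optimal functions are the constants, and stability is degenerate: along the first spherical harmonics, the deficit vanishes to fourth order. Brigati, Dolbeault and Simonov~\cite{BDS} proved an estimate, with a computable constant, which is quartic in these directions and quadratic in the others. The purpose of this note is to derive their theorem from the interpolation inequalities themselves, by calculus in one variable.

\medskip Let $d\mu$ be the uniform probability measure on $\Sd$ and $\nrm\cdot p$ the norm of $\mathrm L^p(\Sd,d\mu)$. Functions are real valued. We write $\Pi_1$ for the orthogonal projection onto the spherical harmonics of degree one. For the \emph{logarithmic Sobolev inequality}, the result is the following.

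\begin{theorem}\label{Thm:LS}
Let $d\ge1$. Every nonzero $F\in\mathrm H^1(\Sd,d\mu)$ satisfies
\begin{multline*}
\nrm{\nabla F}2^2-\frac d2\isd{F^2\log\Big(\frac{F^2}{\nrm F2^2}\Big)}\\
\ge\frac1{512\,(d+3)}\left(\frac{\nrm{\nabla\Pi_1F}2^4}{d\,\nrm F2^2}+\nrm{\nabla(\Id-\Pi_1)F}2^2\right).
\end{multline*}
\end{theorem}

\noindent In~\cite[Theorem~3]{BDS}, the quartic term has the denominator $\nrm{\nabla F}2^2+\frac d2\,\nrm F2^2$. That theorem therefore holds with the constant $\mathscr S_d=1/\big(1024\,(d+3)\big)$.

\medskip To deal with general exponents, we introduce the entropies
\[
\mathcal E_p[F]:=\frac{\nrm Fp^2-\nrm F2^2}{p-2}\quad\text{if }p\neq2\,,\qquad
\mathcal E_2[F]:=\frac12\isd{F^2\log\Big(\frac{F^2}{\nrm F2^2}\Big)}\,,
\]
and set $2^*:=2d/(d-2)$ if $d\ge3$, $2^*:=+\infty$ if $d\le2$. The \emph{Gagliardo--Nirenberg inequality}
\begin{equation}\label{GN}\tag{GN}
\nrm{\nabla F}2^2\ge d\,\mathcal E_q[F]\quad\forall\,F\in\mathrm H^1(\Sd,d\mu)
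\end{equation}
holds for every finite $q\in(2,2^*]$: see~\cite[Theorem~4]{Beckner} and~\cite{BVV}. If $d\ge3$, we need it only for $q=2^*$, where it is the sharp Sobolev inequality of~\cite{Aubin,Talenti} after stereographic projection. Apart from the spectrum of the Laplace--Beltrami operator, \eqref{GN} is the only result that we borrow in order to prove the next theorem.

\begin{theorem}\label{Thm:GN}
Let $d\ge1$, $p\in(1,2^*)$ and
\[
\kappa_{d,p}:=\frac{p-1}{128\,p^4}\,\min\left\{1,\frac{2d-p\,(d-2)}{d+2}\right\}.
\]
Every nonzero $F\in\mathrm H^1(\Sd,d\mu)$ satisfies
\begin{equation}\label{Main}
\nrm{\nabla F}2^2-d\,\mathcal E_p[F]\ge\kappa_{d,p}\left(\frac{\nrm{\nabla\Pi_1F}2^4}{d\,\nrm F2^2}+\nrm{\nabla(\Id-\Pi_1)F}2^2\right).
\end{equation}
In particular, with $\mathscr S_{d,p}:=\kappa_{d,p}/d$,
\begin{equation}\label{MainBDS}
\nrm{\nabla F}2^2-d\,\mathcal E_p[F]\ge\mathscr S_{d,p}\left(\frac{\nrm{\nabla\Pi_1F}2^4}{\nrm{\nabla F}2^2+\nrm F2^2}+\nrm{\nabla(\Id-\Pi_1)F}2^2\right).
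\end{equation}
\end{theorem}

\noindent Inequality~\eqref{MainBDS} is the main result of~\cite{BDS} (Theorems~6 and~11 in the arXiv numbering, which we use throughout). For $d\ge2$, the constants $\kappa_{d,p}$ and $\mathscr S_{d,p}$ are within a factor $64\,p^4$ of the best ones: see Appendix~\ref{App:Upper}. For the constrained inequality with $\Pi_1F=0$, \cite[Theorems~1 and~4]{BDS} give larger constants, which we neither use nor recover.

\medskip We turn to earlier work. Frank~\cite{Frank} discovered the quartic behaviour and proved stability for $p>2$. His proof iterates the compactness argument of Bianchi and Egnell~\cite{BE} and gives no value for the constant. The constructive proof of~\cite{BDS} has three parts. The first is an analysis of the coefficients in Beckner's mode-by-mode inequality~\cite{Beckner}, which rests on Lieb's sharp Hardy--Littlewood--Sobolev inequalities~\cite{Lieb} and the Funk--Hecke formula. The second is an improved inequality obtained by the \emph{carr\'e du champ} method along heat or fast diffusion flows; also see~\cite{DE}. The third is a fourth-order expansion near the constants, with explicit remainders. The third part can be avoided by averaging the estimates of the first two, but the spectral analysis and the flows then remain. Our proof uses none of the three.

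Several of its ingredients have precedents. Lei, Li, Wu and Wu~\cite{LLWW} use the invariance of the energy under the addition of constants to show that, for $1\le p\le q\le2$, an inequality of type~\eqref{GN} with exponent $q$ implies the one with exponent $p$. They differentiate $\sup_{c\ge0}\mathcal E_p[F+c]$ in $p$, and their result has no remainder. We rely on the same invariance. Frank and Ivanisvili~\cite{FI} prove the sharp logarithmic Sobolev inequality on cycles by means of a cubic majorant of the entropy density, which is a special case of Lemma~\ref{Lem:Pointwise} below. As reported in~\cite{CLL}, Xie and Zhang added a quartic remainder to this majorant and integrated it with the Cauchy--Schwarz inequality, as we shall do. Chen, Lam and Lu~\cite{CLL} sharpened that estimate. For $d=1$ and $p=2$, they bound the deficit from below by the fourth power of an $\mathrm L^2$ distance, with a much better constant than ours. What we add is a comparison between any two exponents which leaves room both for a quartic remainder and for a multiple of the deficit in the Poincar\'e inequality.

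\medskip Section~\ref{Sec:Pointwise} contains the one-variable inequality, and Section~\ref{Sec:Global} the proofs of Theorems~\ref{Thm:LS} and~\ref{Thm:GN}. The two appendices, on the Gaussian measure and on the size of the constants, are not needed for these proofs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Improvements by a pointwise comparison}\label{Sec:Pointwise}

For $p>1$ and $x\ge0$, consider the nonnegative function
\[
h_p(x):=2\int_1^x\!\!\int_1^y\Big(\frac yz\Big)^{p-1}dz\,dy=
\begin{cases}
\frac1{p-2}\left(\frac2p\,(x^p-1)-(x^2-1)\right)&\text{if }p\neq2\,,\\[4pt]
x^2\log x-\frac12\,(x^2-1)&\text{if }p=2\,.
\end{cases}
\]
If $F\ge0$, the explicit expressions give
\begin{equation}\label{Variational}
\isd{h_p(F)}=\mathcal E_p[F]+h_p\big(\nrm Fp\big)\,.
\end{equation}
Hence $\mathcal E_p[F]\le\isd{h_p(F)}$, with equality if $\nrm Fp=1$. For $p=2$, this is the classical variational formula for the entropy used by Holley and Stroock~\cite{HS}.

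The next lemma compares $h_p$ with a convex combination of a rescaled $h_q$ and a square. Its parameters are related in such a way that both sides agree up to third order at $u=0$.

\begin{lemma}\label{Lem:Pointwise}
Let $p,q>1$ and $\theta,t\in(0,1]$ satisfy $\theta\,t\,(q-1)=p-1$. For all $u\ge-1$,
\begin{equation}\label{Pointwise}
h_p(1+u)+\frac{(p-1)(1-t)}{6\,p^2}\,\frac{u^4}{(1+|u|)^2}\le\frac\theta{t^2}\,h_q(1+tu)+(1-\theta)\,u^2\,.
\end{equation}
\end{lemma}

\noindent The majorant of~\cite{FI} corresponds to $p=2$, $q=3$, $\theta=1/2$ and $t=1$.

\begin{proof}
On the triangle $T:=\{(a,b):0<a<b<1\}$, of area $1/2$, let
\[
X_t:=\frac{1+tbu}{1+tau}\,.
\]
Affine changes of variables in the definitions of $h_p$ and $h_q$ show that
\[
h_p(1+u)=2u^2\iint_TX_1^{p-1}\,da\,db\,,\qquad\frac{h_q(1+tu)}{t^2}=2u^2\iint_TX_t^{q-1}\,da\,db\,.
\]
Since $\frac1t\log X_t=\int_a^b\frac{u\,ds}{1+tsu}$, we have
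\[
\frac1t\log X_t-\log X_1=\int_a^b\frac{(1-t)\,s\,u^2\,ds}{(1+tsu)(1+su)}\ge\frac{(1-t)(b^2-a^2)\,u^2}{2\,(1+|u|)^2}\,.
\]
The arithmetic-geometric mean inequality and $e^x\ge1+x$ then give
\[
\theta\,X_t^{q-1}+1-\theta\ge X_t^{(p-1)/t}\ge X_1^{p-1}\left(1+\frac{(p-1)(1-t)(b^2-a^2)\,u^2}{2\,(1+|u|)^2}\right).
\]
We multiply by $2u^2$ and integrate over $T$. This yields~\eqref{Pointwise}, because $X_1$ is increasing in $u\ge-1$, so that
\begin{align*}
\iint_T(b^2-a^2)\,X_1^{p-1}\,da\,db&\ge\iint_T(b^2-a^2)\Big(\frac{1-b}{1-a}\Big)^{p-1}da\,db\\
&=\int_0^1\Big(\frac s6+\frac{s^2}4\Big)(1-s)^{p-1}\,ds=\frac{p+5}{6\,p\,(p+1)(p+2)}\ge\frac1{6\,p^2}\,.
\end{align*}
In the second line we substituted $b=a+(1-a)\,s$ and integrated in $a$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Global stability estimates}\label{Sec:Global}

Given $F\in\mathrm H^1(\Sd,d\mu)$, we denote its normalized energy and its variance by
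\[
\mathsf i:=\frac1d\,\nrm{\nabla F}2^2\quad\text{and}\quad\mathsf v:=\nrm F2^2-\Big(\isd F\Big)^2.
\]
The eigenvalues $\lambda_\ell=\ell\,(\ell+d-1)$ of $-\Delta$ satisfy $\lambda_1=d$ and $\lambda_\ell-d\ge\lambda_\ell/2$ for $\ell\ge2$. An expansion in spherical harmonics therefore gives
\begin{equation}\label{Spectral}
d\,\mathsf v\ge\nrm{\nabla\Pi_1F}2^2\quad\text{and}\quad2\,d\,(\mathsf i-\mathsf v)\ge\nrm{\nabla(\Id-\Pi_1)F}2^2\ge0\,.
\end{equation}
Both theorems of the introduction will follow from an estimate in terms of $\mathsf i$ and $\mathsf v$.

\begin{theorem}\label{Thm:General}
Let $d\ge1$, $1<p<q<\infty$ and $q\ge2$. If~\eqref{GN} holds with exponent~$q$, then every nonzero $F\in\mathrm H^1(\Sd,d\mu)$ satisfies
\begin{equation}\label{General}
\mathsf i-\mathcal E_p[F]\ge\frac{p-1}{128\,p^4}\,\frac{q-p}{q-1}\left(2\,(\mathsf i-\mathsf v)+\frac{\mathsf v^2}{\nrm F2^2}\right).
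\end{equation}
\end{theorem}

\begin{proof}
We choose
\[
\tau:=\frac{q-p}{q-1}\,,\qquad\varepsilon:=\frac{(p-1)\,\tau}{32\,p^4}\,,\qquad\theta:=1-\varepsilon\,,\qquad t:=\frac{1-\tau}{1-\varepsilon}\,.
\]
Then $\theta,t\in(0,1)$ and $\theta\,t\,(q-1)=p-1$. From $\varepsilon\le1/p$ and $1-t\ge\tau-\varepsilon\ge\frac{15}{16}\,\tau$, we get
\begin{equation}\label{Parameters}
t\,(q-1)\le p\quad\text{and}\quad\frac{(p-1)(1-t)}{24\,p^2}\ge\frac54\,p^2\,\varepsilon\ge\Big(p^2+\frac14\Big)\,\varepsilon\,.
\end{equation}

\step{Normalization} Replacing $F$ by $|F|$ preserves $\mathsf i$, $\mathcal E_p[F]$ and $\nrm F2$, and does not increase $\mathsf v$. The right-hand side of~\eqref{General} is nonincreasing in $\mathsf v\in[0,\nrm F2^2]$, so we may assume that $F\ge0$. The continuous function $\lambda\mapsto\nrm{1-t+t\lambda F}q$ equals $1-t<1$ at $\lambda=0$ and is unbounded as $\lambda\to+\infty$. Since~\eqref{General} is homogeneous, we may also assume that
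\[
F=1+u\,,\qquad u\ge-1\,,\qquad\nrm{1+tu}q=1\,.
\]
Let $\bar u:=\isd u$, $\mathsf m:=\nrm u2^2=\mathsf v+\bar u^2$ and $\mathsf r:=\min\{\mathsf m,\mathsf m^2\}$.

\step{Integration of the pointwise inequality} By~\eqref{Variational} and~\eqref{GN},
\[
\mathcal E_p[F]\le\isd{h_p(1+u)}\quad\text{and}\quad\isd{h_q(1+tu)}=\mathcal E_q[1+tu]\le t^2\,\mathsf i\,.
\]
By the Cauchy--Schwarz inequality,
\[
\isd{\frac{u^4}{(1+|u|)^2}}\ge\frac{\mathsf m^2}{\isd{(1+|u|)^2}}\ge\frac{\mathsf m^2}{2+2\,\mathsf m}\ge\frac{\mathsf r}4\,.
\]
Integrating~\eqref{Pointwise} and using~\eqref{Parameters}, we obtain
\begin{equation}\label{Integrated}
\mathsf i-\mathcal E_p[F]\ge\varepsilon\,\big(\mathsf i-\mathsf m+p^2\,\mathsf r\big)+\frac\varepsilon4\,\mathsf r\,.
\end{equation}

\step{The Poincar\'e deficit} We claim that
\begin{equation}\label{Claim}
\mathsf i-\mathsf m+p^2\,\mathsf r\ge\tfrac12\,(\mathsf i-\mathsf v)\,.
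\end{equation}
If $\mathsf i\ge2\,\mathsf m$, this follows from $\mathsf i-\mathsf m\ge\mathsf i/2$. If $\mathsf i<2\,\mathsf m$, then~\eqref{GN} gives
\[
1=\nrm{1+tu}q^2\le\nrm{1+tu}2^2+(q-2)\,t^2\,\mathsf i\le1+2\,t\,\bar u+2\,(q-1)\,t^2\,\mathsf m\,.
\]
Moreover $\bar u\le0$, because $1+t\,\bar u\le\nrm{1+tu}q=1$. Hence $|\bar u|\le t\,(q-1)\,\mathsf m\le p\,\mathsf m$. Together with $\bar u^2\le\mathsf m$, this shows that $\bar u^2\le p^2\,\mathsf r$. The left-hand side of~\eqref{Claim} is then at least $\mathsf i-\mathsf v$, which is nonnegative by~\eqref{Spectral}. The claim follows.

\step{The quartic term} We have $\mathsf v\le\mathsf m$ and
\[
\frac{\mathsf v}{\nrm F2^2}=\min_{\lambda\in\R}\nrm{\lambda F-1}2^2\le\min\{1,\mathsf m\}\,,
\]
as can be seen by taking $\lambda=0$ and $\lambda=1$. Thus $\mathsf r\ge\mathsf v^2/\nrm F2^2$. Inserting this bound and~\eqref{Claim} in~\eqref{Integrated} proves~\eqref{General}, whose constant is $\varepsilon/4$.
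\end{proof}

\begin{proof}[Proof of Theorems~\ref{Thm:LS} and~\ref{Thm:GN}]
If $d\ge3$, take $q=2^*$ in~\eqref{General}, so that $\frac{q-p}{q-1}=\frac{2d-p\,(d-2)}{d+2}$. If $d\le2$, let $q\to+\infty$. In both cases the constant becomes $\kappa_{d,p}$. Multiplying by $d$ and using~\eqref{Spectral}, we get~\eqref{Main}, and hence~\eqref{MainBDS}. Theorem~\ref{Thm:LS} follows from the case $p=2$, since $\kappa_{d,2}\ge1/\big(512\,(d+3)\big)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Stability of Gaussian interpolation inequalities}\label{App:Gauss}

The geometry of the sphere enters Section~\ref{Sec:Global} only through~\eqref{GN} and~\eqref{Spectral}, so the argument applies to other probability measures. In this appendix, norms and entropies refer to the standard Gaussian measure $d\sigma$ on $\R^d$, and $\Pi_1$ is the orthogonal projection onto linear functions.

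\begin{corollary}
Let $d\ge1$ and $p\in(1,2)$. Every nonzero $f\in\mathrm H^1(\R^d,d\sigma)$ satisfies
\[
\nrm{\nabla f}2^2-\mathcal E_p[f]\ge\frac{(p-1)(2-p)}{128\,p^4}\left(\frac{\nrm{\nabla\Pi_1f}2^4}{\nrm f2^2}+\nrm{\nabla(\Id-\Pi_1)f}2^2\right).
\]
\end{corollary}

\noindent This recovers the stability theorem of~\cite{BDSGauss}, with a constant independent of $d$.

\begin{proof}
Set $\mathsf i:=\nrm{\nabla f}2^2$. Gross's inequality $\mathcal E_2[f]\le\nrm{\nabla f}2^2$, from~\cite{Gross}, replaces~\eqref{GN}. The eigenvalues of $-\Delta+x\cdot\nabla$ are the nonnegative integers, so~\eqref{Spectral} holds with the factor $d$ replaced by $1$. The proof of Theorem~\ref{Thm:General} now applies unchanged with $q=2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Upper bounds on the stability constants}\label{App:Upper}

We return to the sphere and use test functions of the type introduced in~\cite{Frank}. For a small bounded function $w$ with zero average, \eqref{Variational} and $h_p'''(x)=2\,(p-1)\,x^{p-3}$ give
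\[
\mathcal E_p[1+w]=\isd{\Big(w^2+\tfrac{p-1}3\,w^3+\tfrac{(p-1)(p-3)}{12}\,w^4\Big)}-\tfrac{(p-1)^2}4\,\nrm w2^4+O\big(\nrm w\infty^5\big)\,.
\]
The functions $Y:=\sqrt{d+1}\,x_1$ and $Z:=Y^2-1$ are spherical harmonics of degrees one and two, with $\nrm Y2=1$ and $\nrm Z2^2=\nrm Y4^4-1=\frac{2d}{d+3}$. For $F_\eta:=1+\eta\,Y+\beta\,\eta^2\,Z$, we find
\[
\lim_{\eta\to0}\frac{\nrm{\nabla F_\eta}2^2-d\,\mathcal E_p[F_\eta]}{d\,\eta^4}=\frac{2\,(d+2)\,\beta^2-2\,d\,(p-1)\,\beta}{d+3}+\frac{(p-1)(d+p)}{2\,(d+3)}\,.
\]
With $\beta=\frac{d\,(p-1)}{2\,(d+2)}$, this limit equals
\[
L_{d,p}:=\frac{(d+1)\,(p-1)\,\big(2d-p\,(d-2)\big)}{2\,(d+2)(d+3)}\,.
\]
Since $\nrm{\nabla\Pi_1F_\eta}2^4=d^2\,\eta^4$, the best constants in~\eqref{Main} and~\eqref{MainBDS} are at most $L_{d,p}$ and $L_{d,p}/d$ respectively. For $d\ge2$ we have $L_{d,p}\le64\,p^4\,\kappa_{d,p}$. If $d\ge3$, then $p<6$, so that the constants of Theorem~\ref{Thm:GN} are optimal up to a factor which depends neither on $d$ nor on $p$.

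%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
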